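# An exact criterion for extracting uo-convergent sequences from topologically convergent nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and de Jeu proved that, under a local completeness and submetrisability hypothesis, one can adaptively select an unbounded order convergent sequence from every convergent net in a locally solid vector lattice. We replace their hypothesis by a Borel–Cantelli condition that is necessary and sufficient for arbitrary locally solid topologies. When order intervals are metrisable or separable, the condition says that principal ideals embed continuously and order densely into complete metrisable lattices. We show that completeness can be dropped on weakly σ-distributive lattices, and that this is sharp. We also answer the question of Deng and de Jeu on Fatou topologies.

## 1. Introduction

Throughout, $E$ is an Archimedean vector lattice and $\tau$ is a Hausdorff locally solid topology on it. A net $(x_\alpha)$ is *uo-null* if $|x_\alpha|\wedge u$ order converges to $0$ for every $u\in E_+$, with order convergence as in [DJ]. By translation it suffices to consider null nets. Nets with a largest index are trivial for our purposes. We study two properties.

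**(Emb)** Every $\tau$-null net $(x_\alpha)$ without a largest index admits indices $\alpha_1<\alpha_2<\cdots$ such that $(x_{\alpha_n})$ is uo-null.

**(Sel)** For every such net there is a rule $s$ with the following property. For every sequence $(\beta_n)$ of indices, the indices $\alpha_n=s(\beta_1,\dots,\beta_n)$ are strictly increasing, $\alpha_n>\beta_n$, and $(x_{\alpha_n})$ is uo-null.

Property (Sel) is the conclusion of the main theorem of Deng and de Jeu [DJ, Theorem 4.1 and Remark 4.3], and it implies (Emb). Both properties pass to finer topologies. They also pass to regular sublattices, by [GTX, Theorem 3.2].

A *Riesz pseudonorm* is a subadditive map $\rho:E\to[0,\infty)$ such that $|x|\le|y|$ implies $\rho(x)\le\rho(y)$, and $\rho(\lambda x)\to0$ as $\lambda\to0$. It is *faithful* if it vanishes only at $0$. A sequence is *$\rho$-summable* if $\sum_n\rho(x_n)<\infty$.

Let $\mathcal P$ be the set of $\tau$-continuous Riesz pseudonorms and $\mathcal V$ the set of solid neighbourhoods of $0$. The *carrier* $C_\tau$ consists of those $x$ for which some $\rho\in\mathcal P$ is strictly positive on $[0,|x|]\setminus\{0\}$.

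### Known results

The most general sufficient condition for (Sel) that I know is that of [DJ, Theorem 4.1]:

**(DJ)** For every $u\in E_+$, the band generated by $u$ carries a metrisable locally solid topology, coarser than $\tau$, in which $[0,u]$ is complete.

This condition forces $C_\tau=E$ [DJ, Proposition 3.7]. Through the Dedekind completion, the theorem covers Fatou topologies with $C_\tau=E$ [DJ, Theorem 5.4]. It subsumes [AB, Theorem 4.19], [DOT, Proposition 4.1] and [KT, Theorem 6.7].

For Lebesgue topologies, (Emb) is equivalent to $C_\tau=E$ [DJ, Theorem 5.6]. Deng and de Jeu ask whether, for Fatou topologies, $C_\tau=E$ is still equivalent to (Emb), or at least to (Sel) [DJ, Remark 5.7].

Two recent results on normed lattices are related. Bilokopytov [B] embeds every weakly Fatou normed lattice regularly into a Banach lattice, which gives (Sel) for these spaces. Bilokopytov and Bohdanskyi [BB] compare two analogous properties for order boundedness: that summable sequences be order bounded, and that null sequences have order bounded subsequences. They show that these differ exactly when a non-meagre P-ideal exists.

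### New results

**Theorem A.** *For every $(E,\tau)$, the following are equivalent.*

* **(a)** *Property (Sel) holds.*
* **(b)** *There is a family $(\rho_F)$ in $\mathcal P$, indexed by the finite subsets of $E$, such that a sequence $(x_n)$ is uo-null whenever*
$$\sum_n\rho_F(x_n)<\infty\quad\text{for every finite }F\subseteq\{x_1,x_2,\dots\}.$$
* **(c)** *There is a map $\sigma$ from finite, possibly empty, sequences in $E$ to $\mathcal V$ such that $(x_n)$ is uo-null whenever $x_n\in\sigma(x_1,\dots,x_{n-1})$ for all $n$.*

Thus (b) is the weakest possible hypothesis in the theorem of Deng and de Jeu. By (c), a single rule works for all nets, and at each step every sufficiently large index is admissible.

The local version of (b) is the following.

**(Loc)** For every $u\in E_+$ there is $\rho\in\mathcal P$ such that every $\rho$-summable sequence in $[0,u]$ is uo-null.

**Theorem B.**

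1. *(Loc) is equivalent to each of the following.*
   * **(L1)** *Every principal ideal carries a metrisable locally solid topology, coarser than $\tau$, in which every Cauchy sequence $y_n\downarrow0$ converges to $0$.*
   * **(L2)** *Every principal ideal admits a $\tau$-continuous injective lattice homomorphism onto an order dense sublattice of a complete metrisable locally solid vector lattice.*
2. *(DJ) $\Rightarrow$ (Loc) $\Rightarrow$ (Sel).*
3. *If each interval $[0,u]$ is metrisable or separable, then (Sel) $\Leftrightarrow$ (Loc).*
4. *Suppose one Riesz pseudonorm $\rho$ generates $\tau$. Then (Sel) holds if and only if every $\rho$-summable sequence is uo-null, and if and only if $E$ itself embeds as in (L2). If $\rho$ is a norm, the target can be taken to be a Banach lattice.*

Call $\tau$ *weakly σ-Fatou* if for each $V\in\mathcal V$ there is $W\in\mathcal V$ such that $0\le y_n\uparrow y$ and $y_n\in W$ imply $y\in V$. Fatou and σ-Lebesgue topologies have this property.

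Call $E$ *weakly σ-distributive* if, whenever $u>0$ and $0\le u_{k,n}\uparrow_n u$ for each $k$, there are $w>0$ and $f:\mathbb N\to\mathbb N$ with $w\le u_{k,f(k)}$ for all $k$. By Egorov's theorem, this includes every ideal of $L^0(\mu)$ with $\mu$ σ-finite.

**Theorem C.**

1. *Suppose $C_\tau=E$. If $\tau$ is weakly σ-Fatou, or if $E$ is weakly σ-distributive, then (Loc) and (Sel) hold.*
2. *If $E$ is not weakly σ-distributive, then every metrisable locally solid topology on $E$ is finer than a metrisable locally solid topology that fails (Sel).*

The next theorem answers the question of Deng and de Jeu. The answer is positive under the projection property and negative in general.

**Theorem D.**

1. *If $\tau$ is Fatou and $E$ has the projection property, then (Emb), (Sel) and $C_\tau=E$ are equivalent.*
2. *There is a σ-Dedekind complete $E$ with a complete, locally convex Fatou topology that has (Sel), although $C_\tau\ne E$.*
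3. *If $K$ is a scattered compact Hausdorff space, then the topology of pointwise convergence on $C(K)$ has (Sel). Its carrier is proper if $K$ has uncountably many isolated points, as for $K=[0,\omega_1]$.*

The condition $C_\tau=E$ passes to sublattices and to finer topologies. Hence the examples with proper carrier cannot be obtained from the theorem of Deng and de Jeu by either operation.

Finally, consider the following variant of Gruenhage's game [Gr]. In round $n$, player I chooses $V_n\in\mathcal V$ and player II chooses $x_n\in V_n$. Player I wins if $(x_n)$ is uo-null. By Theorem A, (Sel) holds exactly when I has a winning strategy.

A *π-base* of $[0,u]$ is a set of nonzero elements of $[0,u]$ such that every nonzero element of $[0,u]$ dominates one of them.

**Theorem E.**

1. *(Emb) holds if and only if II has no winning strategy.*
2. *Suppose every $[0,u]$ has a countable π-base, as in $C[0,1]$. Then each of (Emb), (Sel) and (Loc) holds if and only if every $\tau$-null net is uo-null.*
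3. *There is a normed lattice with (Emb) but without (Sel).*

Part 3 shows that [DJ, Lemma 2.3], which equates the two properties for metrisable topologies, must be read with the indices $\beta_n$ prescribed in advance. Its proof passes to a subsequence after all choices have been made. The main theorem of [DJ] does not depend on that lemma.

## 2. Preliminaries

We use the following standard facts from [AB, Chapter 2]. The set $\mathcal P$ generates $\tau$, and one member suffices when $\tau$ is metrisable. The cone $E_+$ is closed. The limit of a convergent decreasing sequence is its infimum. The completion of $E$ is a locally solid vector lattice containing $E$ as a sublattice.

Given $\rho_1,\rho_2,\ldots\in\mathcal P$, the pseudonorm
$$\rho=\sum_k2^{-k}\min(\rho_k,1)\tag{1}$$
belongs to $\mathcal P$, and every $\rho$-summable sequence is $\rho_k$-summable for all $k$. This construction also shows that any countably many neighbourhoods of $0$ are *controlled* by one $\rho\in\mathcal P$, meaning that each of them contains a $\rho$-ball about $0$.

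Say that $v>0$ *persists* in a net $(x_\alpha)$ if $\sup_{\alpha\ge\beta}(v\wedge|x_\alpha|)=v$ for every $\beta$. In that case every $v'$ with $0<v'\le v$ persists too. An element $v>0$ fails to persist exactly when there is $w>0$ such that $v\wedge|x_\alpha|\le v-w$ eventually. The next lemma is well known.

**Lemma 1.** *A net is uo-null if and only if no element persists in it.*

*Proof.* By [GTX, Theorem 3.2], the net is uo-null in $E$ exactly when it is uo-null in the Dedekind completion $E^\delta$. This means that $\ell_u:=\limsup_\alpha(|x_\alpha|\wedge u)=0$ for all $u\in E^\delta_+$. If $v$ persists, then $\ell_v=v>0$. If $\ell_u>0$, there is $v\in E$ with $0<v\le\ell_u$, and $v$ persists by the infinite distributive law. ∎

For a sequence $(x_n)$, write $x[m,N]=\bigvee_{n=m}^N|x_n|$. Then $v$ persists exactly when $v\wedge x[m,N]\uparrow_Nv$ for every $m$. Every Riesz pseudonorm satisfies
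$$\rho(x[m,N])\le\sum_{n\ge m}\rho(x_n).\tag{2}$$

## 3. Proof of Theorem A

The next lemma uses the familiar device, from games on ultrafilters, of running two plays against one strategy.

**Lemma 2.** *Let $\sigma$ be as in (c), and let $(x_n)$ be a sequence. Suppose that for every finite sequence $t$ of elements of the form $x[i,j]$, we have $x[m,N]\in\sigma(t)$ for all sufficiently large $m$ and all $N\ge m$. Then $(x_n)$ is uo-null.*

*Proof.* We choose $n_1<n_2<\cdots$ recursively and put $y_j=x[n_j,n_{j+1}-1]$. When $n_j$ is to be chosen, $y_1,\dots,y_{j-2}$ are already known. Let $t_j$ list, in order, those $y_i$ with $i\le j-2$ and $i\equiv j\pmod2$. Choose $n_j$ so large that $x[n_j,N]\in\sigma(t_j)$ for every $N\ge n_j$.

Then $y_j\in\sigma(t_j)$ for all $j$. By (c), both $(y_{2j})$ and $(y_{2j-1})$ are uo-null, so $(y_j)$ is uo-null. Since $|x_n|\le y_j$ for $n_j\le n<n_{j+1}$, so is $(x_n)$. ∎

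**(c) ⇒ (b).** For finite $F$, let $L(F)$ be the finite set of suprema of nonempty subsets of $\{|x|:x\in F\}$. Choose $\rho_F$ controlling the countably many sets $\sigma(t)$, where $t$ is a finite sequence in $L(F)$.

Let $(x_n)$ satisfy the summability condition in (b). Any finitely many elements $x[i,j]$ lie in $L(F)$ for some finite $F\subseteq\{x_1,x_2,\dots\}$. By (2), Lemma 2 applies.

**(b) ⇒ (c).** Put
$$\sigma(x_1,\dots,x_{n-1})=\{x:\rho_F(x)<2^{-n}\text{ for all }F\subseteq\{x_1,\dots,x_{n-1}\}\}.$$

**(c) ⇒ (a).** Choose $\alpha_n$ strictly above $\beta_n$ and the earlier $\alpha_i$, and so large that $x_{\alpha_n}\in\sigma(x_{\alpha_1},\dots,x_{\alpha_{n-1}})$.

**(a) ⇒ (c).** We construct one universal null net. We then dualise a selection rule for it, in the manner of Galvin's argument for the point-open game [Ga].

Let $\mathcal C$ be the set of maps $c:\mathcal V\to E$ with $c(V)\in V$ for all $V$. Let $A$ be the set of finite subsets of the disjoint union $\mathcal V\sqcup\mathcal C\sqcup\mathbb N$, ordered by inclusion. For $\alpha\in A$, put $V_\alpha=\bigcap(\alpha\cap\mathcal V)$, with the empty intersection equal to $E$. Choose $W_\alpha\in\mathcal V$ such that the sum of $|\alpha|$ copies of $W_\alpha$ lies in $V_\alpha$. Set
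$$z_\alpha=\sum_{c\in\alpha\cap\mathcal C}|c(W_\alpha)|\in V_\alpha.$$
This net is $\tau$-null and has no largest index. Let $s$ be a rule for it as in (Sel).

*Claim.* For every finite, possibly empty, sequence $p$ in $A$ there is $U_p\in\mathcal V$ such that each $x\in U_p$ satisfies $|x|\le z_{s(p,\beta)}$ for some $\beta=\beta(p,x)\in A$.

Suppose not. Then for each $V\in\mathcal V$ we can choose $c(V)\in V$ whose modulus is dominated by no $z_{s(p,\beta)}$. This defines $c\in\mathcal C$. The index $\alpha=s(p,\{c\})$ lies above $\{c\}$, so it contains $c$. Hence $|c(W_\alpha)|\le z_\alpha$, a contradiction. This proves the claim.

Given $x_1,x_2,\dots$, let $p_0$ be empty. As long as $x_n\in U_{p_{n-1}}$, let $p_n$ be $p_{n-1}$ followed by $\beta(p_{n-1},x_n)$. Put $\sigma(x_1,\dots,x_n)=U_{p_n}$ when $p_n$ is defined, and $\sigma(x_1,\dots,x_n)=E$ otherwise.

If $x_n\in\sigma(x_1,\dots,x_{n-1})$ for all $n$, then all $p_n$ are defined and $|x_n|\le z_{s(p_n)}$. The right-hand sequence is uo-null by the choice of $s$. ∎

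## 4. Proof of Theorem B

The construction in the next lemma is a lattice form of Carathéodory's outer measure, and a relative of the classical Lorentz seminorm.

**Lemma 3.** *For a Riesz pseudonorm $\rho$ on an Archimedean vector lattice $H$, the following are equivalent.*

* **(i)** *Every $\rho$-summable sequence is uo-null.*
* **(ii)** *There is a $\rho$-continuous injective lattice homomorphism of $H$ onto an order dense sublattice of a complete metrisable locally solid vector lattice $G$.*
* **(iii)** *There is a faithful $\rho$-continuous Riesz pseudonorm $q$ on $H$ such that $q(y_n)\to0$ for every $q$-Cauchy sequence $y_n\downarrow0$.*

*If $\rho$ is a norm, $G$ can be taken to be a Banach lattice.*

*Proof.* **(i) ⇒ (ii).** Say that $(y_n)\subseteq H_+$ *covers* $x$ if $|x|\wedge\sum_{n\le N}y_n\uparrow_N|x|$. Define
$$q(x)=\inf\Big\{\sum_n\rho(y_n):(y_n)\text{ covers }x\Big\}.$$
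Then $q\le\rho$, and $q(x)$ is monotone in $|x|$.

Suppose $(z_k)$ covers $x$ and $(y_{k,n})_n$ covers $z_k$ for each $k$. For each $M$,
$$\sum_{k\le M}\Big(z_k\wedge\sum_{n\le N}y_{k,n}\Big)\uparrow_N\sum_{k\le M}z_k.$$
Hence any enumeration of the $y_{k,n}$ covers $x$. It follows that
$$q(x)\le\sum_kq(z_k)\quad\text{whenever }(z_k)\text{ covers }x.\tag{3}$$
In particular $q$ is a Riesz pseudonorm. It is homogeneous if $\rho$ is.

We show that $q$ is faithful. Suppose $v>0$ and $q(v)=0$. For each $k$, take a cover of $v$ with $\sum_n\rho(y_n)<2^{-k}/4$. Cut it into consecutive finite blocks whose sums $b_{k,j}$, $j\ge1$, satisfy $\rho(b_{k,j})\le2^{-k}4^{-j}$. Put $c_{k,j}=2^jb_{k,j}$. Then
$$\rho(c_{k,j})\le2^{-k-j},\qquad\sum_{j\le N}b_{k,j}\le\bigvee_{j\le N}c_{k,j}.$$
Thus $\sup_j(v\wedge c_{k,j})=v$ for each $k$. Enumerate all the $c_{k,j}$ as one sequence. It is $\rho$-summable, and each of its tails contains a whole row $(c_{k,j})_j$. So $v$ persists in it, contradicting (i).

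Let $G$ be the completion of $(H,q)$, and extend $q$ to $G$. To prove order density, let $0<g\in G$. Choose $a_n\in H_+$ with $\sum_nq(g-a_n)<q(g)$, and put $y_n=a_1\wedge\dots\wedge a_n$. We have
$$|g-y_n|\le\sum_{i\le n}|g-a_i|,\qquad0\le y_n-y_{n+1}\le|a_n-a_{n+1}|.$$
Therefore $\inf_nq(y_n)>0$ and $\sum_nq(y_n-y_{n+1})<\infty$.

If $y_n\downarrow0$ in $H$, then $(y_n-y_{n+1})_{n\ge m}$ covers $y_m$, and (3) gives $q(y_m)\to0$. This is impossible. So some $0<v\in H$ satisfies $v\le y_n\le a_n$ for all $n$. Since $a_n\to g$, we get $v\le g$.

**(ii) ⇒ (iii).** Pull back a Riesz pseudonorm generating the topology of $G$. Order dense sublattices are regular, so $y_n\downarrow0$ in $H$ implies the same in $G$. If the sequence is Cauchy, it converges in $G$, necessarily to its infimum.

**(iii) ⇒ (i).** Suppose $v$ persists in a $\rho$-summable sequence $(x_n)$, and put $a_{m,N}=v\wedge x[m,N]$. Since $0\le a_{m,N+1}-a_{m,N}\le|x_{N+1}|$, the sequence $(v-a_{m,N})_N$ is $\rho$-Cauchy, hence $q$-Cauchy. It decreases to $0$, so $q(v)=\lim_Nq(a_{m,N})$ for every $m$.

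By (2) and the $\rho$-continuity of $q$, we have $\sup_Nq(a_{m,N})\to0$ as $m\to\infty$. Thus $q(v)=0$, a contradiction. ∎

*Proof of part 1.* Let $I_u$ be the ideal generated by $u\in E_+$, and let $\rho$ be as in (Loc). If $v\in I_u$ persists in a sequence $(x_n)$, then $v\wedge u>0$ persists in $(|x_n|\wedge u)$. Hence every $\rho$-summable sequence in $I_u$ is uo-null, and Lemma 3 gives (L2).

The argument for (ii) ⇒ (iii) shows that (L2) implies (L1).

Assume (L1), and let $q$ generate the given topology on $I_u$. By Lemma 3, $q$-summable sequences are uo-null. So $\rho(x)=q(|x|\wedge u)$ defines a member of $\mathcal P$ as required in (Loc).

*Proof of part 2.* Assume (DJ). After scaling, a Cauchy sequence $y_n\downarrow0$ in $I_u$ lies in $[0,u]$. It therefore converges, and its limit is its infimum. So (L1) holds.

Assume (Loc), with pseudonorms $\rho_u$, and put $\rho_F=\sum_{x\in F}\rho_{|x|}$. Let $(x_n)$ satisfy the summability condition in (b). Then $(|x_n|\wedge|x_k|)_n$ is uo-null for each $k$. If $v$ persisted in $(x_n)$, then $v\wedge|x_k|>0$ for some $k$, and this element would persist in $(|x_n|\wedge|x_k|)_n$. So $(x_n)$ is uo-null, and Theorem A gives (Sel).

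*Proof of part 3.* Assume (Sel), take $\sigma$ and $(\rho_F)$ from Theorem A, and fix $u\in E_+$.

If $[0,u]$ is metrisable, choose $\rho$ controlling countably many neighbourhoods whose traces on $[0,u]$ form a base at $0$. For a $\rho$-summable sequence in $[0,u]$, all $x[m,N]$ lie in $[0,u]$. By (2) and Lemma 2, the sequence is uo-null.

If $[0,u]$ has a countable dense subset $D$, use (1) to combine the $\rho_F$ with $F\subseteq D$ into one $\rho$. Every $\rho$-summable sequence in $D$ is then uo-null. Given a $\rho$-summable $(x_n)\subseteq[0,u]$, choose $d_n\in D$ recursively so that $e_n=x_n-d_n$ satisfies
$$e_n\in\sigma(e_1,\dots,e_{n-1}),\qquad\rho(e_n)<2^{-n}.$$
Then $(e_n)$ is uo-null, and so is the $\rho$-summable sequence $(d_n)$. Hence $(x_n)$ is uo-null.

*Proof of part 4.* Under (Sel), (2) and Lemma 2 show that $\rho$-summable sequences are uo-null. For the converse, take $\rho_F=\rho$ in Theorem A. The remaining assertions are Lemma 3. ∎

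## 5. Proof of Theorem C

*Proof of part 1.* Fix $u\in E_+$, and choose $q\in\mathcal P$ strictly positive on $[0,u]\setminus\{0\}$. Any element that persists in a sequence from $[0,u]$ belongs to $[0,u]$.

Suppose $\tau$ is weakly σ-Fatou. Choose $W_k$ corresponding to $V=\{q<1/k\}$, and let $\rho$ control all the $W_k$. Suppose $v$ persists in a $\rho$-summable sequence in $[0,u]$. For each $k$, (2) gives an $m$ such that $v\wedge x[m,N]\in W_k$ for all $N\ge m$. Hence $q(v)<1/k$ for every $k$, a contradiction.

Suppose instead that $E$ is weakly σ-distributive, and that $v$ persists in a $q$-summable sequence in $[0,u]$. There are $w>0$ and $f$ with $w\le v\wedge x[m,f(m)]$ for every $m$. By (2), $q(w)=0$, again a contradiction. ∎

For part 2, and again in Section 7, we make a prescribed sequence summable by decreasing a pseudonorm.

**Lemma 4.** *Let $\rho_0$ be a Riesz pseudonorm whose summable sequences are uo-null, and let $(x_n)\subseteq E_+$. Define*
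$$\rho(y)=\inf\Big\{\rho_0(e)+\sum_n2^{-n}\lambda_n:\ |y|\le e+\sum_n\lambda_nx_n\Big\},$$
*where $e\in E_+$ and $(\lambda_n)$ is nonnegative and finitely supported. Then $\rho\le\rho_0$ is a Riesz pseudonorm, homogeneous if $\rho_0$ is, and $\rho(x_n)\le2^{-n}$.*

*If $\rho(y_j)\to0$, then some subsequence satisfies*
$$|y_{j_k}|\le e_k+\mu_k\bigvee_{n\in J_k}x_n,\tag{4}$$
*where $(e_k)\subseteq E_+$ is uo-null, $\mu_k\ge0$, and the $J_k$ are nonempty finite intervals of $\mathbb N$ with $\min J_{k+1}\ge\max J_k+2$.*

*Proof.* Only the last assertion needs proof. At stage $k$, put $m=1+\max J_{k-1}$, with $m=0$ if $k=1$. Choose $\delta>0$ such that
$$\delta+\rho_0\Big(2^m\delta\sum_{n\le m}x_n\Big)\le2^{-k}.$$
Choose $j_k$ beyond the earlier indices with $\rho(y_{j_k})<\delta$, and take $e$ and $(\lambda_n)$ witnessing this inequality. For $n\le m$ we have $\lambda_n<2^m\delta$. Hence $e_k=e+\sum_{n\le m}\lambda_nx_n$ satisfies $\rho_0(e_k)\le2^{-k}$.

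Let $J_k$ be an interval starting at $m+1$ and containing the rest of the support of $(\lambda_n)$. Put $\mu_k=\sum_{n>m}\lambda_n$. Then (4) holds, and $(e_k)$ is $\rho_0$-summable, hence uo-null. ∎

*Proof of part 2.* Let $\rho_0$ generate the given topology. If that topology fails (Sel), there is nothing to prove. Otherwise $\rho_0$ satisfies the hypothesis of Lemma 4, by Theorem B(4).

Choose $u>0$ and $0\le u_{k,n}\uparrow_nu$ such that no set $\{u_{k,f(k)}:k\ge1\}$ has a nonzero positive lower bound. Replace $u_{k,n}$ by $\bigwedge_{i\le k}u_{i,n}$ for $n\ge k$, and by $0$ for $0\le n<k$. The stated properties are preserved, and $u_{k,n}$ now decreases in $k$.

Represent $I_u$ as a sublattice of some $C(K)$ with $u=\mathbf1$ [LZ, Theorem 45.3]. Put $r_n=\frac12+2^{-n-1}$ and
$$h_{k,n}=u\wedge\frac{(u_{k,n}-r_{n+1}u)^+}{r_n-r_{n+1}}.$$
If $h_{k,n}(t)>0$, then $u_{k,n}(t)>r_{n+1}>\frac12$, and so $h_{k,n+1}(t)=1$. Consequently $d_{k,n}=h_{k,n}-h_{k,n-1}\ge0$. For fixed $k$ and $t$, the values $d_{k,n}(t)$ vanish except for at most two consecutive $n$.

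For $n\ge1$ we have $r_n\le\frac34$, which gives $0\le u-h_{k,n}\le4(u-u_{k,n})$. Hence $h_{k,n}\uparrow_nu$ in $E$.

Set $x_n=2\bigvee_{k\le n}d_{k,n}$. Then
$$h_{k,N}=\sum_{n=k}^Nd_{k,n}\le x[k,N],$$
so $u$ persists in $(x_n)$. Let $\rho$ be given by Lemma 4. The sequence $(x_n)$ is $\rho$-summable and not uo-null. By Theorem B(4), it remains to show that $\rho$ is faithful.

Suppose $v>0$ and $\rho(v)=0$, and apply (4) to the constant sequence $v$. Since $v$ does not persist in $(e_j)$, there is $w>0$ with $w\le(v-e_j)^+$ for all large $j$. After discarding finitely many $j$ and relabelling,
$$w\le\mu_j\bigvee_{n\in J_j}x_n\quad\text{for all }j.$$
In particular $w\in I_u$.

Fix $t$ with $w(t)>0$. For each $j$ there are $n_j\in J_j$ and $k_j\ge1$ with $d_{k_j,n_j}(t)>0$. Distinct $n_j$ differ by at least $2$, so the $k_j$ are distinct. Given $j$, there is therefore an $i\le j$ with $k_i\ge j$. Hence
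$$u_{j,\max J_j}(t)\ge u_{k_i,n_i}(t)>\tfrac12.$$
It follows that $0<w\wedge\frac12u\le u_{j,\max J_j}$ for every $j$. This contradicts the choice of $(u_{k,n})$. ∎

## 6. Proof of Theorem D

*Proof of part 1.* By Theorem C, it suffices to show that (Emb) implies $C_\tau=E$.

Let $\mathcal B$ consist of the sets $\bigcap_nV_n$, where the $V_n\in\mathcal V$ are order closed and $V_{n+1}+V_{n+1}\subseteq V_n$. These sets are bands, and $\mathcal B$ is directed by reverse inclusion. Since $\tau$ is Fatou, every neighbourhood of $0$ contains a member of $\mathcal B$.

Fix $u\in E_+$, and write $P_B$ for the projection onto a band $B$. The net $(B,n)\mapsto P_Bu$ on $\mathcal B\times\mathbb N$ is $\tau$-null. By (Emb), some sequence $(P_{B_k}u)$ is uo-null. Let $\rho$ control the countably many neighbourhoods defining the $B_k$.

If $0\le v\le u$ and $\rho(v)=0$, then $v\in B_k$ for every $k$. So $v\le P_{B_k}u$ for every $k$, which forces $v=0$. Thus $u\in C_\tau$.

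*Proof of part 2.* Let $\Gamma$ have cardinality $\aleph_2$. Let $E$ consist of the bounded functions $f:\Gamma\to\mathbb R$ that equal a constant $f_\infty$ outside a countable set $D_f$. Pointwise suprema of order bounded sequences belong to $E$, so $E$ is σ-Dedekind complete. Let $\tau$ be generated by the seminorms
$$p_S(f)=\sup_{\gamma\in S}|f(\gamma)|,\qquad S\subseteq\Gamma,\quad|S|=\aleph_1.$$

Since $E$ contains the indicators of points, order convergence implies pointwise convergence. Hence the closed $p_S$-balls are order closed, and $\tau$ is Fatou. Also, every positive nonzero element dominates a positive multiple of such an indicator. By Lemma 1, pointwise null sequences are therefore uo-null.

A Cauchy net converges to some function $f$, uniformly on every $S$ of size $\aleph_1$. Each $f|_S$ is a uniform limit of a sequence of restrictions of members of $E$. It is therefore bounded, and constant off a countable set. These constants agree, as one sees by taking unions. If $f$ were unbounded, or differed from this constant at uncountably many points, a single $S$ would witness it. So $f\in E$, and $\tau$ is complete.

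Every $\rho\in\mathcal P$ is continuous for countably many of the $p_S$. It therefore vanishes at $\mathbf1_{\{\gamma\}}$ for all $\gamma$ outside a set of size $\aleph_1$. Hence $\mathbf1\notin C_\tau$.

Finally, fix $S_0$ of size $\aleph_1$, and put $\rho_F=p_S$ with $S=S_0\cup\bigcup_{f\in F}D_f$. Let $(f_n)$ satisfy the summability condition in (b). It tends to $0$ at each point of $\bigcup_kD_{f_k}$. At any other point,
$$|f_n(\gamma)|=|(f_n)_\infty|\le p_{S_0}(f_n)\to0.$$
Thus $(f_n)$ is uo-null, and Theorem A gives (Sel).

*Proof of part 3.* We first recall why a pointwise null sequence $(f_n)$ in $C(K)$ is uo-null. Given $v>0$, choose $\varepsilon>0$ with $\{v>2\varepsilon\}\neq\varnothing$. By Baire's theorem, this set has a nonempty open subset $U$ on which $|f_n|\le\varepsilon$ for all large $n$. Any $0<w\le\varepsilon\mathbf1$ supported in $U$ satisfies $v\wedge|f_n|\le v-w$ for those $n$. So $v$ does not persist.

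We verify (b) by a Cantor–Bendixson argument familiar from the point-open game. For nonempty closed $H\subseteq K$, compactness gives a largest ordinal $\xi(H)$ such that $H$ meets the derived set $K^{(\xi(H))}$. Their intersection, denoted $\operatorname{top}H$, is finite.

Every continuous real function on $K$ has countable range [R]. So for finite $F\subseteq C(K)$, the map $t\mapsto(f(t))_{f\in F}$ has countably many nonempty fibres. Let $T_F$ be the union of their tops, a countable set. Choose $\rho_F$ controlling the neighbourhoods $\{f:|f(t)|<1/k\}$ for $t\in T_F$ and $k\ge1$.

Let $(f_n)$ satisfy the summability condition in (b), and fix $t\in K$. The fibres
$$H_k=\{s:f_i(s)=f_i(t)\text{ for all }i\le k\}$$
decrease, so the ordinals $\xi(H_k)$ are eventually constant. From then on, the nonempty finite sets $\operatorname{top}H_k$ decrease, and so they have a common point $s$. This point lies in some $T_{\{f_1,\dots,f_k\}}$ and in every $H_k$. Hence $f_n(t)=f_n(s)\to0$. This proves (b).

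Each $\rho\in\mathcal P$ is continuous for countably many point evaluations. If $K$ has uncountably many isolated points, $\rho$ vanishes at the indicator of one of them. So $\mathbf1\notin C_\tau$. ∎

## 7. Proof of Theorem E

*Proof of part 1.* If a null net witnesses the failure of (Emb), then II wins by playing terms $x_{\alpha_n}\in V_n$ with strictly increasing indices.

Conversely, let $\pi$ be a winning strategy for II, so that $\pi(V_1,\dots,V_n)\in V_n$. Let $A$ be the set of finite subsets of $\mathcal V\sqcup\mathbb N$, ordered by inclusion. For $\alpha\in A$, the number $k(\alpha)$ of chains $\gamma_1\subsetneq\dots\subsetneq\gamma_n=\alpha$, of any length, is finite. Choose $W_\alpha\in\mathcal V$ such that the sum of $k(\alpha)$ copies of $W_\alpha$ lies in $\bigcap(\alpha\cap\mathcal V)$. Then
$$z_\alpha=\sum_{\gamma_1\subsetneq\dots\subsetneq\gamma_n=\alpha}|\pi(W_{\gamma_1},\dots,W_{\gamma_n})|$$
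defines a $\tau$-null net. For any $\alpha_1<\alpha_2<\cdots$, we have $z_{\alpha_n}\ge|\pi(W_{\alpha_1},\dots,W_{\alpha_n})|$. Since $\pi$ is winning, $(z_{\alpha_n})$ is not uo-null.

*Proof of part 2.* We already know that (Loc) ⇒ (Sel) ⇒ (Emb).

Suppose that some $v$ persists in a $\tau$-null net $(x_\alpha)$. Let $(w_n)$ list a π-base of $[0,v]$, with each member repeated infinitely often. In round $n$, II can play a term $x_\alpha\in V_n$ with $v\wedge|x_\alpha|\not\le v-w_n$. Then $v$ persists in the resulting sequence, so II wins. By part 1, (Emb) therefore implies that all $\tau$-null nets are uo-null.

Now suppose that all $\tau$-null nets are uo-null. Apply Lemma 1 to a net whose tail filter is the neighbourhood filter of $0$. For each $w>0$ we obtain $V_w\in\mathcal V$ such that $w$ is not the supremum of $\{w\wedge|x|:x\in V_w\}$.

Given $u$, let $\rho$ control the $V_w$ for $w$ in a countable π-base of $[0,u]$. A $\rho$-summable sequence in $[0,u]$ is eventually in each of these $V_w$. So no member of the π-base persists in it, and hence no element does. This proves (Loc).

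*Proof of part 3.* We use the topology associated with Mathias–Prikry forcing. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and let $X$ be the set of finite subsets of $\mathbb N$. For $s\in X$ and $A\in\mathcal U$, put
$$[s,A]=\{s\cup t:\ t\text{ is a finite subset of }A\cap(\max s,\infty)\},$$
where $\max\varnothing=0$. These sets form a base for a topology on $X$.

They are also closed. Indeed, let $r\notin[s,A]$. If $r$ is a proper initial segment of $s$, then $[r,\mathbb N\setminus s]$ misses $[s,A]$. Otherwise $[r,\mathbb N]$ misses $[s,A]$.

Each $C_n=\{s:n\in s\}$ is clopen, because membership of $n$ is constant on every $[s,\mathbb N\setminus\{n\}]$. Let $E=C_b(X)$ and $x_n=\mathbf1_{C_n}$. Every union $\bigcup_{n\ge m}C_n$ is dense, so $\mathbf1$ persists in $(x_n)$. Let $\rho$ be the lattice seminorm obtained from the supremum norm by Lemma 4.

Suppose $\rho(y_j)\to0$, and take a subsequence satisfying (4). Keeping only the even or only the odd $k$, we may assume that $A=\mathbb N\setminus\bigcup_kJ_k\in\mathcal U$.

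We claim that $z_k=\mu_k\bigvee_{n\in J_k}x_n$ is uo-null. Given $v>0$, choose $\varepsilon>0$ and a basic set $[s,B]$ with $\varepsilon\mathbf1_{[s,B]}\le v$. Put $w=\varepsilon\mathbf1_{[s,A\cap B]}$. For all large $k$ we have $J_k\cap s=\varnothing$, and then $w\wedge z_k=0$. Thus $v\wedge z_k\le v-w$ eventually, and the claim follows from Lemma 1.

By (4), every $\rho$-null sequence has a uo-null subsequence. Applied to constant sequences, this shows that $\rho$ is a norm. Every $\rho$-null net without a largest index contains a $\rho$-null sequence with strictly increasing indices, so (Emb) holds. However, $(x_n)$ is $\rho$-summable and not uo-null. By Theorem B(4), (Sel) fails. ∎

## References

[AB] C. D. Aliprantis and O. Burkinshaw, *Locally Solid Riesz Spaces with Applications to Economics*, 2nd ed., Amer. Math. Soc., 2003.

[B] E. Bilokopytov, *Variants of order semicontinuity in Banach lattices*, arXiv:2609.03070.

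[BB] E. Bilokopytov and V. Bohdanskyi, *Normed lattices majorizing in their norm completions*, arXiv:2604.09939.

[DJ] Y. Deng and M. de Jeu, *Embedded unbounded order convergent sequences in topologically convergent nets in vector lattices*, arXiv:2309.03027. Numbering follows the arXiv version.

[DOT] Y. Deng, M. O'Brien and V. G. Troitsky, *Unbounded norm convergence in Banach lattices*, Positivity 21 (2017), 963–974.

[Ga] F. Galvin, *Indeterminacy of point-open games*, Bull. Acad. Polon. Sci. 26 (1978), 445–449.

[Gr] G. Gruenhage, *Infinite games and generalizations of first-countable spaces*, General Topology Appl. 6 (1976), 339–352.

[GTX] N. Gao, V. G. Troitsky and F. Xanthos, *Uo-convergence and its applications to Cesàro means in Banach lattices*, Israel J. Math. 220 (2017), 649–689.

[KT] M. Kandić and M. A. Taylor, *Metrizability of minimal and unbounded topologies*, J. Math. Anal. Appl. 466 (2018), 144–159.

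[LZ] W. A. J. Luxemburg and A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.

[R] W. Rudin, *Continuous functions on compact spaces without perfect subsets*, Proc. Amer. Math. Soc. 8 (1957), 39–42.
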